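\documentclass[twoside,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\DIM}{\operatorname{dim}_q}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\catC}{\mathbf{C}}
\newcommand{\funO}{\mathcal{O}}
\newcommand{\funR}{\mathcal{R}}
\newcommand{\funE}{\mathcal{E}}
\newcommand{\funG}{\mathcal{G}}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
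\newcommand{\gmod}[1]{#1\text{-}\mathrm{mod}}

\begin{document}

\title[The affine Cline-Parshall-Scott Theorem]{{\bf A short proof of the affine Cline-Parshall-Scott Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kleshchev proved that a left Noetherian Laurentian algebra is {\em affine quasihereditary} exactly when its finitely generated graded modules form an {\em affine highest weight category}. His theorem allows an arbitrary class of endomorphism algebras and has several {\em stratified} versions. We give a short self-contained proof of all of them. The main step compares a standard filtration, possibly infinite and in any order, with the filtration by traces of projective modules. The factors of the first map onto the layers of the second, and the two sides have the same graded dimension. The proof needs no extension groups, no reordering of filtrations, and no induction on the number of strata.
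\end{abstract}

\maketitle

\section{Introduction}

Cline, Parshall and Scott \cite{CPS} showed that two structures on a finite dimensional algebra amount to the same thing: a heredity chain of ideals in the algebra, and a highest weight structure on its module category. Kleshchev \cite{K} extended this to infinite dimensional graded algebras, a setting which includes the Khovanov-Lauda-Rouquier algebras of finite type. There the endomorphism algebra of a standard module $\De(\pi)$ is taken from a prescribed class $\B$ of connected graded algebras. The {\em affine} case is the one where $\B$ consists of the finitely generated commutative ones.

In this paper we give a simpler proof of Kleshchev's theorem, whose basic form is as follows \cite[Theorem C]{K}. All definitions are recalled below.

\vspace{2mm}
\noindent
{\bf Theorem A.}
{\em A left Noetherian Laurentian algebra $H$ is $\B$-quasihereditary if and only if its finitely generated graded modules form a $\B$-highest weight category.}
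\vspace{2mm}

What we prove is the full statement \cite[Theorem 6.7]{K}. It also covers the weak, stratified, standardly stratified and properly stratified notions, and it says how the order and the chain of ideals are obtained from each other. See Theorem~\ref{TMain}.

The harder direction goes from the category to the algebra. The axioms give filtrations of the projective modules by standard modules, but these may be infinite, and their factors may come in any order. From them one has to extract a finite chain of ideals. The proof in \cite{K} first obtains a vanishing theorem for $\operatorname{Ext}^1$ by means of a Mittag-Leffler type lemma. It then shows that the filtrations are finite, reorders them, proves that the axioms survive truncation, and removes one stratum at a time (Lemmas 3.8, 5.10, 5.12, Corollary 5.13, Lemma 5.14 and Proposition 5.16 there).

We replace these steps by one count of dimensions. Suppose that the module category is $\B$-highest weight, and list the weights as $\pi_1,\dots,\pi_n$, with $\pi_i<\pi_j$ only if $i<j$. Let $J_i$ be the ideal generated by the idempotents of $H$ attached to $\pi_{i+1},\dots,\pi_n$.

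\vspace{2mm}
\noindent
{\bf Theorem B.}
{\em Let $V=V^0\supseteq V^1\supseteq\dots$ be any $\De$-filtration, finite or infinite, of a finitely generated module. Then $J_{i-1}V/J_iV$ is isomorphic to the direct sum of those factors $V^r/V^{r+1}$ which are degree shifts of $\De(\pi_i)$.}
\vspace{2mm}

The idea is to lift generators of the factors to $V$. For each $i$ this gives a surjection from the direct sum in question onto $J_{i-1}V/J_iV$. Summed over $i$, the sources and the targets both have graded dimension $\DIM V$, so all of the surjections are bijective. Taking $V=H$ gives the heredity chain. Finiteness of the filtrations comes out at the end, and is never needed as an input.

Section~\ref{SPrel} fixes notation. Section~\ref{SStrat} recalls the definitions and expresses the axioms on finite generation, freeness and standardization functors in terms of a single right module. Section~\ref{SFilt} contains the main argument, which proves Theorem~B for all stratified categories (Proposition~\ref{PLayers}). Section~\ref{SCPS} deduces the theorem. We use no result of \cite{K}. Apart from elementary module theory we need only the Krull-Schmidt Theorem and the universal property of a Serre quotient.

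\subsection*{Comments on the existing literature}
The definitions and the theorem are Kleshchev's, and they build on \cite{CPS,CPSss}. The filtration $(J_iV)$ is the trace filtration of Dlab and Ringel, whose \cite[Lemma 1.4]{DR} is the finite dimensional prototype of Theorem~B. It has been extended to finite filtrations over rings with several objects in \cite{MOSS}, using transfinite induction. A related statement in \cite[\S2]{FKM} is deduced from an $\operatorname{Ext}^1$-criterion involving costandard objects. Krause \cite[\S\S3,4]{Kr} proves the Cline-Parshall-Scott Theorem for length categories by splitting off a projective standard object and inducting on the number of simple objects.

Comparing dimensions in order to show that a surjection from standard modules is bijective is a familiar device. It occurs in numerical criteria for stratified algebras, see \cite{ADL}, and in proofs of BGG reciprocity for current algebras \cite{BCM,CI}, where a character identity is used to establish that a standard filtration exists. What we add is the observation that the given filtration, however it is ordered and however long it is, supplies both the surjections and the identity. Our passage from the algebra to the category is the usual argument with the induction removed. Lemma~\ref{LAxioms} is also standard, cf.\ \cite[\S4.2, Remark 5.3]{K}, and we include its proof.

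\section{Preliminaries}\label{SPrel}

\subsection{Graded algebras}
We work over a field $F$. Algebras, modules and ideals are $\Z$-graded, and freeness and flatness are meant in the graded sense. Let $q$ be the degree shift, $(qV)_d=V_{d-1}$. We write $U\cong V$ for a degree preserving isomorphism, and $U\simeq V$ if $U\cong q^dV$ for some $d$. For a Laurent polynomial $m(q)$ with non-negative integer coefficients, $m(q)V$ is the corresponding direct sum of shifts of $V$. The space $\Hom(U,V)$ is spanned by the homogeneous homomorphisms of all degrees. The category $\gmod{H}$ consists of the finitely generated left $H$-modules and degree preserving maps.

A graded vector space $V$ is {\em Laurentian} if all $V_d$ are finite dimensional and $V_d=0$ for $d\ll0$. We then put $\DIM V:=\sum_d(\dim V_d)q^d$. An algebra $B$ is {\em connected} if $B_0=F$ and $B_d=0$ for $d<0$.

\begin{Lemma}\label{LFlat}
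A finitely generated flat right module $M$ over a connected algebra $B$ is free of finite rank.
\end{Lemma}
\begin{proof}
Let $N:=B_{>0}$. Looking at the lowest degree shows that a bounded below module $Y$ with $Y=YN$ is zero. Lift a homogeneous basis of $M/MN$ to get a map $X\to M$ from a free module of finite rank. Its cokernel satisfies $Y=YN$, so the map is onto. Since $M$ is flat, the kernel $Z$ satisfies $Z/ZN\cong\ker(X/XN\to M/MN)=0$. So $Z=0$.
\end{proof}

\subsection{Laurentian algebras}\label{SSLaur}
{\em From now on $H$ is a left Noetherian Laurentian algebra.} All modules in $\gmod{H}$ are Laurentian, so the morphism spaces of this abelian category are finite dimensional. Hence the Krull-Schmidt Theorem \cite{At} applies: each object is a finite direct sum of indecomposables, unique up to order and isomorphism.

Write $1$ as a sum of orthogonal primitive idempotents of the finite dimensional algebra $H_0$. If $e$ is one of them, then $eH_0e$ is local, and a submodule of $He$ is proper exactly when its intersection with $eH_0e$ lies in the radical of $eH_0e$. So $He$ has a unique maximal submodule, and is the projective cover of an irreducible module. Every irreducible module is a quotient of a shift of some such $He$. Thus there are finitely many irreducible modules up to $\simeq$. Fix representatives $\{L(\pi)\mid\pi\in\Pi\}$ and projective covers $P(\pi)$.

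Let $e_\pi$ be the sum of those $e$ for which $He\simeq P(\pi)$. Then $H=\bigoplus_\pi He_\pi$, each $He_\pi$ is a non-zero finite direct sum of shifts of $P(\pi)$, and
\begin{equation}\label{EGen}
P(\pi)=He_\pi P(\pi).
\end{equation}
Write $[V:L(\pi)]\neq0$ if $V$ has a subquotient $\simeq L(\pi)$. Then
\begin{equation}\label{EComp}
[V:L(\pi)]\neq 0\iff \Hom_H(P(\pi),V)\neq0\iff e_\pi V\neq0.
\end{equation}
In particular, for an ideal $J$ we have
\begin{equation}\label{EQuot}
[H/J:L(\pi)]\neq0\iff e_\pi\notin J\iff P(\pi)/JP(\pi)\neq0.
\end{equation}
We always take the $L(\pi)$ with $e_\pi\notin J$ as the representatives of the irreducible $H/J$-modules. Their projective covers over $H/J$ are the modules $P(\pi)/JP(\pi)$.

For $\Si\subseteq\Pi$, a module $V$ {\em belongs to $\Si$} if $[V:L(\pi)]\neq0$ only for $\pi\in\Si$. By (\ref{EComp}), the smallest submodule of $V$ whose quotient belongs to $\Si$ is
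\begin{equation}\label{ETrunc}
\funO^\Si(V):=\sum_{\pi\notin\Si}He_\pi V=\funO^\Si(H)V,
\end{equation}
and $\funO^\Si(H)$ is the ideal generated by the $e_\pi$ with $\pi\notin\Si$.

Finally, let $V=V^0\supseteq V^1\supseteq\dots$ be a finite or infinite chain in $\gmod{H}$ with zero intersection. Each $V_d$ is finite dimensional, so $V^r$ vanishes in degree $d$ for $r\gg0$. Therefore
\begin{equation}\label{ESep}
\DIM V=\sum_r\DIM V^r/V^{r+1}\qquad\text{and}\qquad\bigcap_r\,(W+V^r)=W
\end{equation}
for every submodule $W\subseteq V$.

\section{$\B$-stratified categories and algebras}\label{SStrat}

Let $\B$ be a class of left Noetherian Laurentian algebras, closed under isomorphism. We recall the definitions of \cite[\S\S5.1, 6.1]{K} for $\catC:=\gmod{H}$ and for $H$.

\subsection{$\B$-stratified categories}
Let $\varrho:\Pi\to\Xi$ be a surjection onto a poset. Write $\si\leq\pi$ if $\varrho(\si)\leq\varrho(\pi)$, and $\si<\pi$ if $\varrho(\si)<\varrho(\pi)$. For $\xi\in\Xi$ put $\Pi_{\leq\xi}:=\{\si\mid\varrho(\si)\leq\xi\}$, and define $\Pi_{<\xi}$ likewise. For $\pi\in\varrho^{-1}(\xi)$ the {\em standard module} is
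$$
\De(\pi):=P(\pi)/K(\pi),\qquad\text{where}\quad K(\pi):=\funO^{\Pi_{\leq\xi}}(P(\pi)).
$$
It has irreducible head $L(\pi)$, so it is indecomposable. Set
$$
\De_\xi:=\bigoplus_{\pi\in\varrho^{-1}(\xi)}\De(\pi),\qquad B_\xi:=\End_H(\De_\xi)^\op.
$$
A {\em $\De$-filtration} of $V\in\catC$ is a finite or infinite chain $V=V^0\supseteq V^1\supseteq\dots$ with zero intersection such that $V^r/V^{r+1}\simeq\De(\pi_r)$ for some $\pi_r\in\Pi$. We call the $\pi_r$ its {\em labels}.

Let $\catC_{\leq\xi}$ and $\catC_{<\xi}$ be the Serre subcategories of modules which belong to $\Pi_{\leq\xi}$ and $\Pi_{<\xi}$, and let $\funR_\xi:\catC_{\leq\xi}\to\catC_\xi:=\catC_{\leq\xi}/\catC_{<\xi}$ be the quotient functor. Consider the following conditions, each required for all $\pi,\si\in\Pi$ and $\xi\in\Xi$:
\begin{enumerate}
\item[{\tt (SC1)}] $K(\pi)$ has a $\De$-filtration all of whose labels are $>\pi$;
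\item[{\tt (SC2)}] $B_\xi\in\B$;
\item[{\tt (FGen)}] $\Hom_H(P(\si),\De_\xi)$ is a finitely generated right $B_\xi$-module;
\item[{\tt (SSC)}] $\funR_\xi$ has a left adjoint;
\item[{\tt (PSC)}] $\funR_\xi$ has an exact left adjoint;
\item[{\tt (HWC)}] $\Hom_H(P(\si),\De_\xi)$ is a free right $B_\xi$-module of finite rank.
\end{enumerate}

\begin{Definition}
The category $\catC$ is {\em $\B$-stratified} with respect to $\varrho$ if {\tt (SC1)} and {\tt (SC2)} hold. Such a category is {\em $\B$-standardly stratified} if {\tt (FGen)} and {\tt (SSC)} hold too, and {\em $\B$-properly stratified} if {\tt (FGen)} and {\tt (PSC)} do.

Suppose that the algebras in $\B$ are connected and that $\varrho$ is a bijection, by which we identify $\Xi$ with $\Pi$. Then a $\B$-stratified category is {\em weakly $\B$-highest weight} if it satisfies {\tt (FGen)}, and {\em $\B$-highest weight} if it satisfies {\tt (HWC)}.
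\end{Definition}

\subsection{$\B$-stratified algebras}
Consider the following conditions on an ideal $J\subseteq H$:
\begin{enumerate}
\item[{\tt (SI1)}] $\Hom_H(J,H/J)=0$;
\item[{\tt (SI2)}] ${}_HJ\cong\bigoplus_{\pi\in\Omega}m_\pi(q)P(\pi)$ for a subset $\Omega\subseteq\Pi$ and non-zero Laurent polynomials $m_\pi(q)$, and for $P_\Omega:=\bigoplus_{\pi\in\Omega}P(\pi)$ the algebra $B_\Omega:=\End_H(P_\Omega)^\op$ lies in $\B$;
\item[{\tt (SSI)}] $P_\Omega$ is a finitely generated right $B_\Omega$-module;
\item[{\tt (PSI)}] $P_\Omega$ is a finitely generated flat right $B_\Omega$-module.
\end{enumerate}

\begin{Definition}
The ideal $J$ is {\em $\B$-stratifying} if {\tt (SI1)} and {\tt (SI2)} hold. Such an ideal is {\em $\B$-standardly stratifying} if it satisfies {\tt (SSI)}, and {\em $\B$-properly stratifying} if it satisfies {\tt (PSI)}. When the algebras in $\B$ are connected and $|\Omega|=1$, ideals of these last two kinds are called {\em weakly $\B$-heredity} and {\em $\B$-heredity}, respectively.

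A chain of ideals $H=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_n=0$ has one of these five properties if each $J_{i-1}/J_i$ has it as an ideal of $H/J_i$. An algebra with such a chain is called, respectively, {\em $\B$-stratified}, {\em $\B$-standardly stratified}, {\em $\B$-properly stratified}, {\em weakly $\B$-quasihereditary}, or {\em $\B$-quasihereditary}.
\end{Definition}

\begin{Remark}
(i) By Lemma~\ref{LFlat}, for a $\B$-heredity ideal {\tt (PSI)} says that $P(\pi)$ is free of finite rank over its endomorphism algebra. This is the form used in \cite[Theorem C]{K}. The multiplicities in {\tt (SI2)} are taken to be non-zero, as in the proof of \cite[Theorem 6.7]{K}.

(ii) The categories in \cite{K} are required to be Noetherian Laurentian. For $\gmod{H}$ this is automatic by \S\ref{SSLaur}, since the submodules $HV_{\geq d}$ of any $V\in\gmod{H}$ have finite codimension and zero intersection.

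(iii) In \cite[\S5]{K} it is also assumed that $\End_H(L(\pi))=F$ for all $\pi$. We do not use this, so it may be imposed on $H$ or omitted. In the two highest weight cases it always holds, because the graded division algebra $\End_H(L(\pi))^\op$ is a quotient of the connected algebra $B_\pi$.
\end{Remark}

\subsection{The right $B_\xi$-module $\De_\xi$}
The next lemma holds for any $\varrho$.

\begin{Lemma}\label{LAxioms}
Regard each $\De_\xi$ as a right $B_\xi$-module.
\begin{enumerate}
\item[{\rm (i)}] {\tt (FGen)} holds if and only if every $\De_\xi$ is finitely generated.
\item[{\rm (ii)}] If every $B_\xi$ is connected, then {\tt (HWC)} holds if and only if every $\De_\xi$ is finitely generated and flat.
\item[{\rm (iii)}] {\tt (SSC)} always holds, and {\tt (PSC)} holds if and only if every $\De_\xi$ is flat.
\end{enumerate}
\end{Lemma}
\begin{proof}
The right module $\De_\xi\cong\Hom_H(H,\De_\xi)$ is a finite direct sum of shifts of the modules $\Hom_H(P(\si),\De_\xi)$, with every $\si$ occurring. This gives (i) and, by Lemma~\ref{LFlat}, also (ii).

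(iii) Let $A:=H/\funO^{\Pi_{\leq\xi}}(H)$. By (\ref{ETrunc}), $\catC_{\leq\xi}=\gmod{A}$ and $\De_\xi$ is a finitely generated projective $A$-module. So the functor $\funG:=\Hom_A(\De_\xi,-)$ from $A$-modules to $B_\xi$-modules preserves direct sums and is exact. By (\ref{EComp}), the objects of $\catC_{\leq\xi}$ that it kills are those of $\catC_{<\xi}$. Its left adjoint is $\funE:=\De_\xi\otimes_{B_\xi}-$. The unit $M\to\funG\funE(M)$ is an isomorphism for free $M$, hence for all $M$ by right exactness.

It follows that a submodule $U\subseteq\funG(V)$ is recovered by applying $\funG$ to the image of $\funE(U)\to V$. So $\funG$ takes Noetherian modules to Noetherian modules. In particular $B_\xi=\funG(\De_\xi)$ is left Noetherian, and $\funE,\funG$ restrict to an adjoint pair between $\gmod{B_\xi}$ and $\catC_{\leq\xi}$.

An exact functor which kills a Serre subcategory factors through the quotient category \cite[Ch.~III]{Ga}, so $\funG=\bar\funG\funR_\xi$ with $\bar\funG:\catC_\xi\to\gmod{B_\xi}$. As the unit is invertible, $\funG$ sends the counit $\funE\funG(V)\to V$ to an isomorphism. The counit therefore has kernel and cokernel in $\catC_{<\xi}$ and becomes invertible in $\catC_\xi$. So $\bar\funG$ is an equivalence with quasi-inverse $\funR_\xi\funE$, and $\funE\bar\funG$ is left adjoint to $\funR_\xi$. This adjoint is exact if and only if $\funE$ is exact on $\gmod{B_\xi}$. Since tensor products commute with direct limits, this is the same as flatness of $\De_\xi$.
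\end{proof}

\section{$\De$-filtrations}\label{SFilt}

Fix $\varrho:\Pi\to\Xi$, and write $\Xi=\{\xi_1,\dots,\xi_n\}$ with $\xi_i<\xi_j$ only if $i<j$. Put $\ell(\pi):=i$ if $\varrho(\pi)=\xi_i$. For $0\leq i\leq n$ set
\begin{equation}\label{EChain}
\Si(i):=\{\pi\mid\ell(\pi)\leq i\},\qquad \eps_i:=\sum_{\ell(\pi)>i}e_\pi,\qquad J_i:=\funO^{\Si(i)}(H)=H\eps_iH.
\end{equation}
Then $H=J_0\supseteq J_1\supseteq\dots\supseteq J_n=0$. Since $\si\leq\pi$ implies $\ell(\si)\leq\ell(\pi)$, we have
\begin{equation}\label{EKill}
J_i\De(\pi)=0\qquad(\ell(\pi)\leq i).
\end{equation}

Let $V=V^0\supseteq V^1\supseteq\dots$ be a $\De$-filtration, with $V^r/V^{r+1}\cong q^{d_r}\De(\pi_r)$. By projectivity, choose maps
$$
f_r:q^{d_r}P(\pi_r)\to V^r\qquad\text{with}\quad V^r=\im f_r+V^{r+1}.
$$

\begin{Lemma}\label{LGen}
For $0\leq i\leq n$ we have $J_iV=\sum_{r:\,\ell(\pi_r)>i}\im f_r$.
\end{Lemma}
\begin{proof}
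Call the right hand side $W$. By (\ref{EGen}), $W\subseteq J_iV$. For every $r$ we have
$$
\eps_iV^r\subseteq W+\eps_iV^{r+1}.
$$
Indeed, if $\ell(\pi_r)>i$ then $V^r\subseteq W+V^{r+1}$, and otherwise $\eps_iV^r\subseteq V^{r+1}$ by (\ref{EKill}); in either case multiply by the idempotent $\eps_i$. Thus $\eps_iV\subseteq W+V^r$ for all $r$. By (\ref{ESep}), $\eps_iV\subseteq W$, and so $J_iV=H\eps_iV\subseteq W$.
\end{proof}

\begin{Proposition}\label{PLayers}
Assume {\tt (SC1)}, and let $1\leq i\leq n$.
\begin{enumerate}
\item[{\rm (i)}] If $\ell(\pi)=i$, then $K(\pi)=J_iP(\pi)$. So $\De(\pi)$ is the projective cover of $L(\pi)$ over $H/J_i$.
\item[{\rm (ii)}] For any $\De$-filtration of a module $V\in\gmod{H}$, with labels $\pi_r$, we have
$$
J_{i-1}V/J_iV\ \cong\bigoplus_{r:\,\ell(\pi_r)=i}V^r/V^{r+1},
$$
and the sum is finite.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) By (\ref{EKill}), $J_iP(\pi)\subseteq K(\pi)$. By {\tt (SC1)}, $K(\pi)$ has a $\De$-filtration whose labels $\si$ all satisfy $\ell(\si)>i$. So Lemma~\ref{LGen} gives the same sum for $J_0K(\pi)$ and for $J_iK(\pi)$, that is, $K(\pi)=J_iK(\pi)\subseteq J_iP(\pi)$.

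(ii) By Lemma~\ref{LGen}, the images of the $f_r$ with $\ell(\pi_r)=i$ lie in $J_{i-1}V$ and generate it modulo $J_iV$. By (i), each such $f_r$ sends $q^{d_r}K(\pi_r)$ into $J_iV$. So these maps induce a degree preserving surjection
$$
\varphi_i:\bigoplus_{r:\,\ell(\pi_r)=i}q^{d_r}\De(\pi_r)\longrightarrow J_{i-1}V/J_iV.
$$
The source of $\varphi_1\oplus\dots\oplus\varphi_n$ has graded dimension $\DIM V$ by (\ref{ESep}). So does its target, since $J_0V=V$ and $J_nV=0$. In each degree we thus have a surjection between spaces of the same finite dimension, and every $\varphi_i$ is bijective. The sum is finite because $J_{i-1}V/J_iV$ is finitely generated.
\end{proof}

The following consequence is not needed below. For finite $\Pi$ it recovers \cite[Lemmas 5.12(iii), 5.15 and Corollary 7.11(i)]{K}.

\begin{Corollary}
Assume {\tt (SC1)}, and let $V\in\gmod{H}$ have a $\De$-filtration. Then all $\De$-filtrations of $V$ are finite and have the same factors up to order and isomorphism, and every direct summand of $V$ has a $\De$-filtration.
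\end{Corollary}
\begin{proof}
The modules $J_{i-1}V/J_iV$ depend only on $V$, and their formation commutes with direct sums. Apply Proposition~\ref{PLayers}(ii) and Krull-Schmidt.
\end{proof}

\section{The Cline-Parshall-Scott Theorem for the class $\B$}\label{SCPS}

In the following table the last two rows apply to classes of connected algebras.

\begin{center}
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|l|l}
The category $\gmod{H}$ & The algebra $H$ & The chain of ideals\\
\hline
$\B$-stratified & $\B$-stratified & $\B$-stratifying\\
$\B$-standardly stratified & $\B$-standardly stratified & $\B$-standardly stratifying\\
$\B$-properly stratified & $\B$-properly stratified & $\B$-properly stratifying\\
weakly $\B$-highest weight & weakly $\B$-quasihereditary & weakly $\B$-heredity\\
$\B$-highest weight & $\B$-quasihereditary & $\B$-heredity
\end{tabular}
\end{center}

\begin{Theorem}[{\cite[Theorem 6.7]{K}}]\label{TMain}
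Let $H$ be a left Noetherian Laurentian algebra, and fix a row of the table. Then $\gmod{H}$ has the property in the first column, for some $\varrho$, if and only if $H$ has the property in the second column. More precisely:
\begin{enumerate}
\item[{\rm (i)}] Let $\gmod{H}$ have the property in the first column with respect to $\varrho:\Pi\to\Xi$. Number $\Xi=\{\xi_1,\dots,\xi_n\}$ in any way such that $\xi_i<\xi_j$ only if $i<j$, and put $\Si(i):=\varrho^{-1}(\{\xi_1,\dots,\xi_i\})$. Then
$$
H\supsetneq\funO^{\Si(1)}(H)\supsetneq\dots\supsetneq\funO^{\Si(n)}(H)=0
$$
is a chain with the property in the third column.
\item[{\rm (ii)}] Let $H=J_0\supsetneq J_1\supsetneq\dots\supsetneq J_n=0$ be a chain with the property in the third column. Put $\Xi:=\{1<2<\dots<n\}$ and
$$
\varrho(\pi):=\min\{i\mid[H/J_i:L(\pi)]\neq0\}.
$$
Then $\gmod{H}$ has the property in the first column with respect to $\varrho$.
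\end{enumerate}
\end{Theorem}
\begin{proof}
We first treat {\tt (SC1)} and the module structure of the ideals, in both directions. The other axioms are then matched for the two directions at once.

\vspace{1mm}
\noindent
{\em From the category to the chain.} In the situation of (i), use the notation (\ref{EChain}). By {\tt (SC1)}, each $P(\pi)$ has a $\De$-filtration with top factor $\De(\pi)$. The module $H$ is a finite direct sum of shifts of the $P(\pi)$, each of which occurs. So Proposition~\ref{PLayers} gives
\begin{equation}\label{ELayer}
J_{i-1}/J_i\ \cong\bigoplus_{\pi\in\varrho^{-1}(\xi_i)}m_\pi(q)\De(\pi),\qquad\text{with}\quad \De(\pi)=P(\pi)/J_iP(\pi),
\end{equation}
for non-zero Laurent polynomials $m_\pi(q)$. In particular $J_{i-1}\neq J_i$. The left module $J_{i-1}$ is generated by $\eps_{i-1}J_{i-1}$, while $\eps_{i-1}$ kills $H/J_{i-1}$. Hence $\Hom_H(J_{i-1}/J_i,H/J_{i-1})=0$, which is {\tt (SI1)} for $J_{i-1}/J_i\subseteq H/J_i$.

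\vspace{1mm}
\noindent
{\em From the chain to the category.} In the situation of (ii), put $\xi_i:=i$ and $P_i(\pi):=P(\pi)/J_iP(\pi)$. By {\tt (SI2)},
$$
J_{i-1}/J_i\cong\bigoplus_{\pi\in\Omega_i}m_\pi(q)P_i(\pi),
$$
where $\Omega_i\neq\emptyset$, and $m_\pi(q)\neq0$ and $e_\pi\notin J_i$ for $\pi\in\Omega_i$.

We claim that $\Omega_i=\varrho^{-1}(i)$. By (\ref{EQuot}), $\varrho(\pi)=i$ means that $e_\pi\in J_{i-1}\setminus J_i$. If $\pi\in\Omega_i$, then {\tt (SI1)} gives
$$
\Hom_H(P(\pi),H/J_{i-1})=\Hom_H(P_i(\pi),H/J_{i-1})=0,
$$
so $e_\pi\in J_{i-1}$ and $\varrho(\pi)=i$. Conversely, if $e_\pi\in J_{i-1}\setminus J_i$, then $(H/J_i)e_\pi=(J_{i-1}/J_i)e_\pi$ is a direct summand of $J_{i-1}/J_i$. It is a non-zero sum of shifts of $P_i(\pi)$, so $\pi\in\Omega_i$ by Krull-Schmidt. This proves the claim, and shows that $\varrho$ is onto.

By the claim and (\ref{EGen}), $J_{i-1}=J_i+\sum_{\varrho(\pi)=i}He_\pi H$ for every $i$. So $J_i$ is the ideal generated by the $e_\pi$ with $\varrho(\pi)>i$. If $\varrho(\pi)=i$, then (\ref{ETrunc}) yields $K(\pi)=J_iP(\pi)$. Thus $\De(\pi)=P_i(\pi)$, and (\ref{ELayer}) holds here too. Now consider the chain
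$$
K(\pi)=J_iP(\pi)\supseteq J_{i+1}P(\pi)\supseteq\dots\supseteq J_nP(\pi)=0.
$$
For $j>i$, the factor $J_{j-1}P(\pi)/J_jP(\pi)$ is a direct summand of a shift of $J_{j-1}/J_j$. By (\ref{ELayer}) and Krull-Schmidt, it is a finite direct sum of shifts of modules $\De(\si)$ with $\varrho(\si)=j$. Refining the chain gives {\tt (SC1)}.

\vspace{1mm}
\noindent
{\em The remaining axioms.} In both situations we now know {\tt (SC1)}, {\tt (SI1)} for every ideal $J_{i-1}/J_i\subseteq H/J_i$, and (\ref{ELayer}). The last of these is the decomposition asked for in {\tt (SI2)}, with
$$
\Omega=\varrho^{-1}(\xi_i),\qquad P_\Omega=\De_{\xi_i},\qquad B_\Omega=B_{\xi_i}.
$$
So {\tt (SC2)} holds if and only if all these ideals satisfy {\tt (SI2)}, which settles the first row. By Lemma~\ref{LAxioms}, {\tt (FGen)} together with {\tt (SSC)} is equivalent to {\tt (SSI)} for all of them, and {\tt (FGen)} together with {\tt (PSC)} is equivalent to {\tt (PSI)} for all of them. This settles the second and third rows. Finally, $\varrho$ is bijective if and only if $|\Omega|=1$ for all of the ideals. For connected $B_\xi$, the same lemma matches {\tt (FGen)} with {\tt (SSI)} and {\tt (HWC)} with {\tt (PSI)}. This settles the last two rows.
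\end{proof}

\end{document}
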